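\documentclass[12pt]{article}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\usepackage{amssymb}
\begin{document}
\title{A short proof of Diwan's theorem on precoloured induced cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper $k$-colouring of a cycle $C$ is \emph{safe} if it extends to every planar graph containing $C$ as an induced cycle. Diwan defined a class of \emph{good} colourings and proved, without the four colour theorem, that they are safe for all $k \ge 5$. We give a one-page proof of this theorem, using only Euler's formula and edge contraction. It rests on the fact that a planar graph can be $5$-coloured so that the fifth colour appears neither on a given triangle nor next to it. As a separate consequence, we combine the theorem with a result of Postle and Thomas to obtain the characterization of safe colourings conjectured by Diwan, for all $k \ge 5$.
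\end{abstract}

\section{Introduction}

By a $k$-colouring of a graph we mean a map from its vertices to a set $\{c_1,\ldots,c_k\}$ of colours under which adjacent vertices receive different colours. Four colours suffice for any planar graph~\cite{AH,AHK,RSST}, but more may be needed when some vertices have been coloured in advance. Diwan~\cite{D} studied the case in which these vertices form an induced cycle. He called a $k$-colouring of a cycle $C$ \emph{safe} if it extends to a $k$-colouring of every planar graph that has $C$ as an induced cycle.

The main theorem of~\cite{D} states that for $k \ge 5$ all \emph{good} colourings are safe. Informally, a colouring is good if the cycle splits into at most three paths, each of which uses one colour of its own and otherwise draws on a common set of $k-4$ colours. Diwan's proof avoids the four colour theorem. It is an induction along the boundary of a near-triangulation, in the manner of Thomassen's proof that planar graphs are $5$-choosable~\cite{T}. One, two and three paths are treated in successive lemmas, by a long case analysis involving lists of colours on vertices and lists of pairs of colours on edges. We know of no other proof that avoids the four colour theorem.

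Our proof treats all good colourings at once. We contract each path to a vertex, which turns the cycle into a clique of size at most three. It is then enough to $5$-colour the contracted graph so that the fifth colour is absent from the clique and its neighbours. For a clique of size one, this statement is equivalent to Bernhart's three and five colour theorem~\cite{B}, which says that a plane graph has a $5$-colouring with at most three colours on a given face. We prove it for a triangle. The induction step, in which two non-adjacent neighbours of a vertex of small degree are identified, is taken from a classical proof of the five colour theorem; see Kainen~\cite{K}. What we add is a count showing that this step is always available. Each neighbour of the triangle loses one colour, but it also adds at least one to the degree sum of the triangle, and in Euler's formula the two effects cancel.

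Diwan also gave a necessary condition for safety and conjectured that it is sufficient for all $k \ge 4$. He verified this for $k=4$, from the four colour theorem, and for $k=5$. After proving the main theorem, we deduce the conjecture for all $k \ge 5$. This deduction uses a list-colouring theorem of Postle and Thomas~\cite{PT}, which plays no part in the proof of the main theorem.

\section{Main Result}

Graphs are finite and simple; loops and repeated edges created by a contraction are discarded. The degree of a vertex $v$ is $d(v)$. Let $f$ be a $k$-colouring of a cycle $C = v_1,v_2,\ldots,v_l$, with indices read modulo $l$. As in~\cite{D}, we write $F[i,j]$ for the set of colours on the path $v_i,v_{i+1},\ldots,v_j$, and $F[i,j)$ for the set of colours on the same path without $v_j$. The colouring $f$ is \emph{good} in each of the following cases.
\begin{enumerate}
\item
$|F[1,l]| \le k-3$.
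\item
$|F[1,l]| = k-2$ and, for some $1 \le p < q \le l$ and some set $A$ of $k-4$ colours, each of $F[p,q)$ and $F[q,p)$ has exactly one colour outside $A$.
\item
$|F[1,l]| = k-1$ and, for some $1 \le p < q < r \le l$ and some set $A$ of $k-4$ colours, each of $F[p,q)$, $F[q,r)$ and $F[r,p)$ has exactly one colour outside $A$.
\end{enumerate}

\begin{theorem}[Diwan~\cite{D}]
\label{main}
For every $k \ge 5$, every good $k$-colouring of a cycle is safe.
\end{theorem}

The proof needs one lemma.

\begin{lemma}
\label{clique}
Let $K$ be a set of one, two or three pairwise adjacent vertices in a planar graph $G$. Then $G$ has a $5$-colouring in which no vertex in $K$ or adjacent to a vertex in $K$ has colour $c_5$.
\end{lemma}

\noindent {\bf Proof:} We use induction on the number $n$ of vertices. If $n \le 4$, the colours $c_1,\ldots,c_4$ suffice, so let $n \ge 5$. Adding edges to $G$ and vertices to $K$ only strengthens the conclusion. We may therefore assume that $G$ is a triangulation and that $K$ is a triangle, not necessarily a face. Let $N$ be the set of vertices outside $K$ with a neighbour in $K$. Put $m(v)=4$ for $v \in N$ and $m(v)=5$ for $v \notin K \cup N$, so that the colours permitted at a vertex $v \notin K$ are $c_1,\ldots,c_{m(v)}$.

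An edge of $K$ lies on two triangular faces, and at least one of them has its third vertex outside $K$. This vertex has at least two neighbours in $K$. Hence at least $|N|+1$ edges join $K$ to $N$, and the degrees of the vertices in $K$ sum to at least $|N|+7$. By Euler's formula all the degrees sum to $6n-12$, so
\[
\sum_{v \notin K} d(v) \;\le\; 6n-19-|N| \;<\; 6(n-3)-|N| \;=\; \sum_{v \notin K} (m(v)+1).
\]
Thus some vertex $v \notin K$ has $d(v) \le m(v)$.

If $d(v) < m(v)$, colour $G-v$ by induction. If $d(v) = m(v)$, then $v$ has at least four neighbours, and two of them, $x$ and $y$, are non-adjacent because $G$ contains no $K_5$. Identify $x$ and $y$ in $G-v$. The resulting graph is planar, since it is obtained from $G$ by contracting $vx$ and $vy$. At most one of $x,y$ is in $K$, so the image of $K$ is a triangle, and the image of every vertex in $N \setminus \{v\}$ is in or adjacent to this triangle. Apply induction to this graph and triangle, and give both $x$ and $y$ the colour of the identified vertex.

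In either case we have a $5$-colouring of $G-v$ that does not use $c_5$ on $K \cup N$, and that uses at most $m(v)-1$ colours on the neighbours of $v$. One of $c_1,\ldots,c_{m(v)}$ is therefore free for $v$.
\hfill $\Box$

\medskip

\noindent {\bf Proof of Theorem~\ref{main}:} Let $f$ satisfy condition $s \in \{1,2,3\}$ in the definition of a good colouring. After renaming the colours, we can partition the vertices of $C$ into subpaths $P_1,\ldots,P_s$ such that
\[
f(u) \in \{c_i\} \cup \{c_5,\ldots,c_k\} \quad \mbox{for every vertex $u$ of $P_i$.}
\]
For $s=1$ this holds because at most $k-3$ colours are used. For $s=2,3$ take the paths in the definition and name the colours so that $A = \{c_5,\ldots,c_k\}$. The colours that these paths use outside $A$ are distinct, because $f$ uses $|A|+s$ colours in all.

Let $C$ be an induced cycle in a planar graph $G$, and contract each $P_i$ to a vertex $x_i$. The new graph is planar and, as $s \le 3$, the vertices $x_1,\ldots,x_s$ are pairwise adjacent. Let $g$ be the colouring given by Lemma~\ref{clique} with $K = \{x_1,\ldots,x_s\}$. Permuting $c_1,\ldots,c_4$ in $g$, we may assume that $g(x_i)=c_i$ for each $i$.

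Colour $C$ by $f$ and $G-V(C)$ by $g$. Since $C$ is induced, we need only check an edge $uv$ with $u$ in some $P_i$ and $v$ outside $C$. Here $v$ is adjacent to $x_i$ in the contracted graph, so $g(v) \in \{c_1,c_2,c_3,c_4\} \setminus \{c_i\}$. This set does not contain $f(u)$.
\hfill $\Box$

\medskip

We turn to Diwan's conjecture. A $k$-colouring of $C$ is \emph{bad} if it uses all $k$ colours, or if two edge-disjoint subpaths of $C$ have at least $k-1$ colours in common, or if three edge-disjoint subpaths have at least $k-2$ colours in common. In~\cite{D} the subpaths are required to cover all edges of $C$. This makes no difference, since they can be prolonged until they do. We use the following result, which is Theorem~1.3 of~\cite{PT}; for an arbitrary outer boundary it is the case of their Theorem~3.1 in which the path is a single vertex.

\begin{theorem}[Postle and Thomas~\cite{PT}]
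\label{twolists}
Let each vertex $v$ of a plane graph $H$ have a list $L(v)$ of at least two colours. Suppose that at most two lists have size two, and that every vertex not on the outer face has a list of size at least five. Then $H$ has a proper colouring in which each vertex receives a colour from its list.
\end{theorem}

\begin{cor}
\label{char}
For every $k \ge 5$, the safe $k$-colourings of a cycle are exactly those that are not bad.
\end{cor}

\noindent {\bf Proof:} Diwan observed that a bad colouring is not safe. Place inside $C$ a clique of size $s=1$, $2$ or $3$, according to the condition that holds. Join its vertex to all of $C$ if $s=1$, and otherwise join its $i$th vertex to all of the $i$th subpath. At most $s-1$ colours remain for the clique.

Now let $f$ be a colouring that is not bad. We may assume that it does not use $c_k$. A subpath of $C$ \emph{misses} those colours among $c_1,\ldots,c_{k-1}$ that do not occur on it. Call it \emph{full} if it misses none, and \emph{rich} if it misses at most one. Since $f$ is not bad, no two full paths are edge-disjoint.

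\noindent {\bf Case 1.} Suppose there are three edge-disjoint rich paths. Prolong them to paths $Q_1,Q_2,Q_3$ that partition the edges of $C$, ordered and directed along $C$, with indices modulo $3$. They have at most $k-3$ colours in common, so we may assume that $Q_1$ and $Q_2$ miss different colours $a_1$ and $a_2$. Then $Q_1 \cup Q_2$ is full, so $Q_3$ misses some colour $a_3$.

On $Q_i$, every vertex coloured $a_{i+1}$ strictly precedes every vertex coloured $a_{i-1}$. Otherwise some vertex $z$ of $Q_i$ has colour $a_{i-1}$, and $a_{i+1}$ occurs on $Q_i$ at or after $z$. Prolonging $Q_{i-1}$ forwards and $Q_{i+1}$ backwards to $z$ would then give two edge-disjoint full paths. Since $a_1$ occurs on $Q_2$ and $a_2$ occurs on $Q_1$, it follows that $a_3 \neq a_1$ and $a_3 \neq a_2$. Each $Q_i$ thus contains both $a_{i+1}$ and $a_{i-1}$. Delete from each $Q_i$ the edge following its last vertex of colour $a_{i+1}$. This splits $C$ into three paths, each containing exactly one of the colours $a_1,a_2,a_3$. Hence $f$ is good, with $A = \{c_1,\ldots,c_{k-1}\} \setminus \{a_1,a_2,a_3\}$, and Theorem~\ref{main} applies.

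\noindent {\bf Case 2.} Suppose there are no three edge-disjoint rich paths, and that $f$ is not safe. Among the planar graphs with $C$ as an induced cycle to which $f$ does not extend, let $G$ have the fewest vertices. Then $H = G-V(C)$ is connected, so we may draw $G$ with $H$ inside $C$. For a vertex $v$ of $H$, let $L(v)$ be the set of colours not used on its neighbours in $C$. Every list contains $c_k$, and vertices not on the outer face of $H$ have lists of size $k$. Call $v$ \emph{tight} if $|L(v)| \le 2$. A tight vertex $v$ has at least $k-2 \ge 3$ neighbours in $C$, and its edges to them divide the interior of $C$ into \emph{sectors}. For a sector $S$, let $Q_S$ be the subpath of $C$ on its boundary, and let $R_S$ be the path formed by the other edges of $C$. All neighbours of $v$ in $C$ lie on $R_S$.

We claim that one sector contains all of $H-v$. Suppose not. For each sector $S$, delete from $G$ the vertices inside the other sectors and join $v$ to all of $R_S$. This planar graph is smaller than $G$, so $f$ extends to a colouring $g_S$ of it. If these colourings agree at $v$, then using $g_S$ in each sector $S$ extends $f$ to $G$. If they do not, then $g_S(v) = b \neq c_k$ for some $S$. In that case $L(v) = \{b,c_k\}$ and neither colour occurs on $R_S$, which contains $Q_T$ for every other sector $T$. For each $T$ with $g_T(v)=c_k$, we may therefore exchange $b$ and $c_k$ in $g_T$, on $v$ and inside $T$. The colourings now agree at $v$, and again $f$ extends to $G$. This contradiction proves the claim.

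For a tight vertex $v$, choose a sector $S$ containing $H-v$, and write $Q_v = Q_S$ and $R_v = R_S$. The path $R_v$ is rich, and all neighbours in $C$ of the vertices of $H-v$ lie on $Q_v$. If $u$ is another tight vertex, then $R_v$ thus lies on the boundary of a single sector of $u$. This sector contains $v$, since $v$ is adjacent to an internal vertex of $R_v$. Hence $R_u$ and $R_v$ are edge-disjoint. By the assumption of this case, there are at most two tight vertices.

If every list has size at least two, Theorem~\ref{twolists} colours $H$ from its lists. Otherwise $L(v) = \{c_k\}$ for some $v$. Then $R_v$ is full, so $Q_v$ misses a colour $b$, and every list other than $L(v)$ contains both $b$ and $c_k$. Add $b$ to $L(v)$ and apply Theorem~\ref{twolists}. If $v$ receives $b$, exchange $b$ and $c_k$ throughout $H$. In each case $H$ is coloured from its original lists, so $f$ extends to $G$, a contradiction.
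\hfill $\Box$

\medskip

In particular, for $k \ge 5$, a $k$-colouring with at most $k-2$ distinct colours is safe whenever $l \le 3k-10$, since three edge-disjoint paths with $k-2$ colours each need at least $3k-9$ edges. This case was singled out as open in~\cite{D}.

\section{Remarks}

The proof of Theorem~\ref{main} gives a little more than is stated. However large $k$ is, the extension uses at most five colours outside $C$, and at most four on the vertices outside $C$ that have a neighbour in $C$. Moreover, the cycle can be replaced by any properly coloured induced subgraph whose vertices split into at most three connected, pairwise adjacent parts, where the $i$th part uses only $c_i$ and $c_5,\ldots,c_k$.

The contraction also explains how Theorem~\ref{main} is related to the four colour theorem. The latter removes the colour $c_5$ from the whole contracted graph, whereas Theorem~\ref{main} only needs it removed within distance one of a triangle. Lemma~\ref{clique} shows that the classical argument for five colours already achieves this.

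\end{document}
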